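\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Identification in Ascending Auctions with Unobserved Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks when transaction prices identify ascending and second-price auctions in which the number of bidders is random and never observed. A binary variable shifts participation in an unknown way. If the number of bidders is unrestricted, no such variable identifies the model. Suppose instead that this number is a bounded count plus a Poisson count with bounded random intensity, where neither the bounds nor the joint distribution are known. I show that the distributions of active bidders' values and of their number are then point identified if and only if the two price distribution functions satisfy no polynomial equation, which is the generic case. When the largest number of bidders is known, identification is again generic, and it holds for every relevant shifter if and only if that number is prime or equal to four. The reserve price may bind, and unsold auctions may be missing from the data.
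\end{abstract}

\section{Introduction}

In an ascending auction with independent private values (IPV), the transaction price is the second-highest value. If the number of bidders is known, the price distribution can be inverted to give the value distribution \citep{athey2002}. Often the number is not known. A bidder who finds the standing price above her value leaves no record, and many datasets keep nothing but the final price. The price distribution is then a mixture with unknown weights, and high prices may reflect either high values or many bidders.

For first-price auctions, \cite{guerre2026} show that winning bids alone resolve this ambiguity. Bidders who know how many rivals they face adjust their bids, so each auction size leaves its own jump in the density of the winning bid. Bids in ascending auctions do not respond to the number of rivals, and the argument is not available there, as \cite{luo2023} point out. Work on ascending auctions has therefore relied on a second bid from the same auction, on a partial count of bidders, or on prior information about participation.

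This paper determines what can be learned from prices and a participation shifter. The shifter is a binary variable, such as the length of a listing or its placement on a platform, that changes the distribution of the number of bidders but not their values. I impose no relation between the two participation distributions. The data thus consist of two functions, while the model has three unknown distributions.

I first show that the exclusion restriction is never sufficient by itself. Every model has an observationally equivalent counterpart with more bidders and lower values, however many values the shifter takes. The counterpart has a longer tail of participation, so identification requires some restriction on that tail.

The main result uses a nonparametric restriction. Each auction has a bounded number of regular bidders and a Poisson number of additional arrivals. The number of regulars and the arrival intensity are unobserved and have an arbitrary joint distribution with unknown bounded support. In this class, the model is point identified if and only if the two price distribution functions satisfy no polynomial equation. This condition involves only observable distributions, and it holds generically. If the intensity takes finitely many values, not all zero, it holds as soon as the shifter changes the distribution of prices above the reserve.

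I then consider a known bound on the number of bidders, and again obtain a necessary and sufficient condition. Table~\ref{tab:summary} collects the results. Here $N$ is the number of potential bidders, $H_0$ and $H_1$ are the two price distribution functions, and the object of identification is the distribution of the values and the number of active bidders.

\begin{table}[ht]
\centering
\caption{Identification from Transaction Prices and a Participation Shifter}
\label{tab:summary}
\small
\begin{tabular}{llcc}
\toprule
Information on $N$ & Case & Result & Theorem\\
\midrule
None, or an unknown bound & Any shifter & Not ID & 1\\
\midrule
Regulars plus mixed Poisson & No polynomial relates $H_0,H_1$ & Point ID & 2\\
 & Some polynomial relates $H_0,H_1$ & Not ID & 2\\
\midrule
Known largest value $\bar N\ge3$ & $\bar N$ prime or $4$, relevant shifter & Point ID & 6\\
 & Other $\bar N$ & Generic ID & 6\\
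\bottomrule
\end{tabular}
\end{table}

Section 2 discusses earlier work, and Section 3 sets up the model. Sections 4 and 5 treat participation without and with a known bound. Section 6 closes with limitations and open questions. The appendix contains the proofs.

\section{Related Literature}

Three lines of work are relevant. The first concerns ascending auctions with an unknown number of bidders. \cite{song2004} identifies the value distribution from two order statistics of the same auction, and notes that one price distribution is not enough when the number of bidders is random. \cite{freyberger2022} and \cite{luo2023} use several bids per auction and allow for unobserved heterogeneity. \cite{hickman2017} use an observed lower bound on the number of participants. \cite{hernandez2020} use a participation shifter in a model with unobserved heterogeneity, which I do not allow for in values.

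The closest paper is \cite{adams2007}. He identifies values from prices when the distribution of the number of bidders is known, and gives sufficient conditions under which both distributions are identified. The idea of combining prices with a variable that moves only participation is taken from that work. My contribution is to give necessary and sufficient conditions when this variable is binary and its effect on participation is unknown.

The second line concerns other information structures. For first-price auctions, \cite{an2010} use a noisy measure of the number of bidders, \cite{shneyerov2011} use the number of active bidders, and \cite{guerre2026} use only winning bids. \cite{qi2025} studies prices truncated by a reserve price or an entry cost when either the potential or the active number of bidders is observed. I use his formulation of the screening threshold in Theorem 4, which removes the need to count bidders and sharpens one of his set identification results to a point.

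The third line supplies the tools. The decomposition of polynomials under composition goes back to \cite{ritt1922}, and growth arguments based on \cite{polya1926} are standard in the corresponding theory for entire functions \citep{gross1968}. \cite{eremenko1996} construct common factors of entire functions by passing to a Riemann surface, and Lemma 3 below is an argument of that kind. Tail restrictions also play a part in the mixed proportional hazard model \citep{elbers1982}. There, however, the covariate is known to act by rescaling the hazard.

\section{Model and Information Structures}

\subsection{Motivating Example}

Table~\ref{tab:example} describes two markets without a reserve price. In each, values lie in $[0,1]$ with distribution function $F$, and a shifter $Z$ raises participation.

\begin{table}[ht]
\centering
\caption{Two markets with the same prices}
\label{tab:example}
\begin{tabular}{lccc}
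\toprule
Market & $F(v)$ & $N$ when $Z=0$ & $N$ when $Z=1$\\
\midrule
A & $v$ & $2$ & $3$\\
B & $\sqrt v$ & $3$ or $4$, probabilities $\frac23,\frac13$ & $5$ or $6$, probabilities $\frac35,\frac25$\\
\bottomrule
\end{tabular}
\end{table}

In both markets, the price has distribution function $2t-t^2$ when $Z=0$ and $3t^2-2t^3$ when $Z=1$. Yet a seller who values the good at zero should set a reserve price of $1/2$ in market A and $4/9$ in market B. The shifter is valid and has a large effect on prices, but it does not separate the two markets.

\subsection{Observables and Information Structures}

Each auction has a shifter $Z$, a number $N\in\{0,1,2,\dots\}$ of potential bidders, and a reserve price $R$. Except in Theorem 1, $Z\in\{0,1\}$. The following assumption is maintained throughout.

\medskip
\textbf{Assumption V:}

\textit{(i) Given $(N,Z)$, values are independent draws from a continuous distribution function $F$ that does not depend on $(N,Z)$.}

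\textit{(ii) The reserve price $R$ is known and constant, and $F(R)<1$.}

\textit{(iii) The good is sold if some value is at least $R$. The price $T$ is $R$ if there is exactly one such value, and is the second-highest value otherwise.}

\textit{(iv) $\PP(N\ge2\mid Z=z)>0$ for each $z$.}
\medskip

Values need not be bounded or have a density, and $F(R)=0$ covers a nonbinding reserve. The econometrician observes only
\[
H_z(t)=\PP(T\le t\mid \text{sale},\,Z=z),\qquad t\ge R.
\]
The shifter is \emph{relevant} if the distribution of $T$ given $T>R$ differs between $Z=0$ and $Z=1$. The information structures below differ in what is known beforehand about the distribution of $N$.

\subsection{Screening and Quantile Representation}

A bidder is active if her value is at least $R$. Let $\alpha^*=F(R)$ be the screening threshold. An active bidder's value has distribution function
\[
U(t)=\frac{F(t)-\alpha^*}{1-\alpha^*},\qquad t\ge R.
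\]
Let $\sigma_z$ be the probability of a sale given $Z=z$. Let $p_z(n)$ be the probability of $n$ active bidders given a sale and $Z=z$, and put $G_z(u)=\sum_{n\ge1}p_z(n)u^n$. The object of interest is
\[
\theta=(U,p_0,p_1).
\]
It determines the seller's expected gain at every reserve price above $R$, up to the factor $\sigma_z$.

A structure consists of $F$ and the distributions of $N$ given $Z$. I say that $\theta$ is \emph{point identified} at a structure if every structure that satisfies the maintained assumptions and generates the same $H_z$ has the same $\theta$. Any $\theta$ is itself a structure with a nonbinding reserve, obtained by taking $F=U$ and drawing $N$ from $p_z$.

\begin{lemma}
For $t\ge R$, $H_z(t)=\Psi_z(U(t))$, where the price function $\Psi_z$ is continuous on $[0,1]$, has $\Psi_z(1)=1$, and satisfies
\begin{equation}\label{eq:psi}
\Psi_z(u)=G_z(u)+(1-u)G_z'(u),\qquad \Psi_z'(u)=(1-u)G_z''(u)
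\end{equation}
on $[0,1)$. Conversely, suppose $\Psi(0)\in[0,1)$, $\Psi(u)\to1$ as $u\uparrow1$, and $\Psi'(u)=(1-u)\sum_{j\ge0}c_ju^j$ on $[0,1)$ with all $c_j\ge0$. Then $\Psi$ is the price function of exactly one distribution on $\{1,2,\dots\}$, namely $p(1)=\Psi(0)$ and $p(n)=c_{n-2}/[n(n-1)]$ for $n\ge2$.
\end{lemma}

Thus $\Psi_z'>0$ on $(0,1)$, and the shifter is relevant exactly when $1-\Psi_0$ and $1-\Psi_1$ are not proportional. Plotting $H_1$ against $H_0$ eliminates the value distribution and leaves the curve
\[
\{(\Psi_0(u),\Psi_1(u)):0\le u\le 1\}.
\]
The data reveal this curve but not the quantile $u$ attached to each of its points. Identification is the question whether the curve has only one admissible parametrization.

\section{Identification without a Known Bound on Participation}

\subsection{Unrestricted Participation}

The example in Section 3.1 is an instance of a general failure.

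\begin{theorem}
Let $Z$ take values in any set. If the distributions of $N$ given $Z$ are unrestricted, then at every structure a continuum of distinct $U$ is consistent with the data. The same holds if $N$ is known only to be bounded, or only to have all exponential moments given each value of $Z$.
\end{theorem}

The proof replaces $U$ by $s^{-1}\circ U$ and each $\Psi_z$ by $\Psi_z\circ s$, where $s$ is a polynomial probability generating function with $s(0)=0$. I call this operation \emph{splitting}. Market B is market A split by $s(u)=u^2$. Splitting multiplies the largest number of bidders by the degree of $s$, and it turns a Poisson tail into a heavier one.

\subsection{Mixed Poisson Participation}

The next assumption restricts the tail of participation.

\medskip
\textbf{Assumption P:}

\textit{(i) Given $Z=z$, there is a bounded random vector $(M,\Lambda)$ with values in $\{0,1,2,\dots\}\times[0,\infty)$.}

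\textit{(ii) Given $(M,\Lambda)$ and $Z$, the number $N-M$ is Poisson with mean $\Lambda$.}
\medskip

One may think of $M$ as the number of regular bidders and of $\Lambda$ as the traffic that an auction attracts. They may be dependent, and $\Lambda$ may have any distribution with bounded support. Their joint distribution and its bounds are unknown, and may change arbitrarily with $z$. The class contains every bounded distribution, every Poisson distribution, and every finite mixture or independent sum of these.

Say that $H_0$ and $H_1$ are \emph{algebraically related} if there is a nonzero polynomial $W$ in two variables with
\[
W(H_0(t),H_1(t))=0\qquad\text{for all }t\ge R.
\]

\begin{theorem}
Suppose Assumption P holds. Then $\theta$ is point identified if and only if $H_0$ and $H_1$ are not algebraically related. If they are related, a continuum of distinct $U$ is consistent with the data and with Assumption P.
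\end{theorem}

The reason is as follows. Under Assumption P, price functions extend to entire functions. Two parametrizations of the observed curve must pass through a common one, so that $\Psi_z=\Phi_z\circ q$ and $\tilde\Psi_z=\Phi_z\circ\tilde q$. Price functions grow at most exponentially, and only polynomially in the left half-plane. If the curve is not algebraic, these growth conditions force $q$ and $\tilde q$ to be affine, and the two structures coincide. If the curve is algebraic, $q$ can be perturbed without leaving the class.

The next theorem gives conditions on the primitives. Let $\bar\lambda_z$ be the upper end of the support of $\Lambda$ given $Z=z$.

\begin{theorem}
Suppose Assumption P holds.

(i) $\theta$ is point identified if exactly one of $\bar\lambda_0,\bar\lambda_1$ is zero, or if both are positive and their ratio is irrational.

(ii) $\theta$ is point identified if $\Lambda$ takes finitely many values, $\max\{\bar\lambda_0,\bar\lambda_1\}>0$, and the shifter is relevant.

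(iii) Fix $F$ and the distribution of $N$ given $Z=0$. Let the distribution given $Z=1$ be $(1-w)P+wP'$, where $P$ and $P'$ satisfy Assumptions V(iv) and P. If $\theta$ is point identified for some $w\in[0,1]$, it is point identified for all but at most one. For every $P$, there is a Poisson distribution $P'$ for which it is point identified for all $w>0$.
\end{theorem}

The conditions in (i) and (ii) describe the true structure only. The econometrician need not know that they hold, and the competing structures range over all of Assumption P. Part (ii) includes finite Poisson mixtures with an unknown number of components. It also includes an arbitrary bounded number of regulars joined by Poisson arrivals at any positive rate. Part (iii) is the sense in which identification is generic.

Relevance and unbounded participation are not sufficient in general. Let $\alpha^*=0$ and $M=0$, and let $\Lambda$ have density $k(k-1)\lambda^{-2}$ on $[k-1,k]$, where $k=2+z$. By \eqref{eq:psi},
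\[
\Psi_z'(u)=\sigma_z^{-1}k(k-1)\left[e^{(k-1)(u-1)}-e^{k(u-1)}\right].
\]
Both price functions are polynomials in $e^{u-1}$, so Theorem 2 shows that identification fails.

\subsection{The Screening Threshold}

Going from $U$ to $F$ requires $\alpha^*$. Some further information is needed, since the same $\theta$ can always be generated with a nonbinding reserve.

\begin{theorem}
Suppose Assumption P holds and $\theta$ is point identified. Suppose that for some known $z$, either (i) $N\ge2$ given $Z=z$, or (ii) $N\ge1$ given $Z=z$ and $\sigma_z$ is observed. Then
\[
\alpha^*=\frac{u^*}{u^*-1},
\]
where $u^*$ is the largest real zero of $G_z'$ in case (i) and of $1-\sigma_z+\sigma_zG_z$ in case (ii). Consequently, $F$ on $[R,\infty)$ and the distribution of $N$ given $N\ge1$ and $Z$ are point identified.
\end{theorem}

With bounded $N\ge1$ and with active bidders and unsold auctions counted, \citet[Theorem 5]{qi2025} obtains a finite identified set for $\alpha^*$. Those data reveal $G_z$ and $\sigma_z$, so the formula in case (ii) shows that the set has one element.

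\subsection{Summary}

A participation shifter has identifying power only together with a tail restriction. Under Assumption P, two values of the shifter suffice unless the plot of one price distribution against the other lies on an algebraic curve. A lower bound of two on the number of potential bidders then gives the screening threshold as well.

\section{Identification with a Known Bound on Participation}

When $N$ is bounded, the price functions are polynomials and the observed curve is always algebraic. Identification can be restored if the bound is known, for example from a register of qualified bidders.

\medskip
\textbf{Assumption B:} \textit{$N\le\bar N$, where $\bar N\ge3$ is known.}
\medskip

Let $n_z$ be the largest value of $N$ given $Z=z$, which is also the degree of $\Psi_z$. Put $n^*=\max\{n_0,n_1\}$. Call $(\Psi_0,\Psi_1)$ \emph{decomposable} if both functions are polynomials in one polynomial of degree at least two.

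\subsection{Known Upper Bound}

\begin{theorem}
Suppose Assumption B holds. Then $\theta$ is point identified if $(\Psi_0,\Psi_1)$ is not decomposable and $\bar N<2n^*$. Both conditions are also necessary if the shifter is relevant and $p_z(n)>0$ for $2\le n\le n_z$ and $z=0,1$.
\end{theorem}

The bound need not be attained, but it must be less than twice the true maximum. Otherwise there is room for splitting. The positivity condition holds automatically when $\alpha^*>0$. Theorem 4 applies here too, because Assumption B implies Assumption P with $\Lambda=0$.

\subsection{Known Largest Number of Bidders}

\begin{theorem}
Suppose Assumption B holds and it is known that $n^*=\bar N$.

(i) $\theta$ is point identified whenever $n_0$ and $n_1$ are coprime. It is also point identified for Lebesgue-almost every $(p_0,p_1)$, whatever $U$ may be.

(ii) $\theta$ is point identified at every structure with a relevant shifter if and only if $\bar N$ is prime or $\bar N=4$.
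\end{theorem}

Part (i) covers any shifter that raises the largest number of bidders by one. In part (ii), a counterexample requires a smaller market that can be split in more than one way. That market must allow at least three bidders for the shifter to be relevant, so the first failure occurs at $\bar N=6$.

\subsection{Summary}

A known bound plays the role that the Poisson tail played in Section 4. It prevents the true structure from being split further. The only remaining obstacle is a nonlinear inner polynomial shared by the two price functions, and this occurs on a null set.

\section{Conclusion}

Transaction prices and a binary participation shifter can identify an ascending auction without losing bids, bidder counts, or a model of how the shifter works. This paper characterizes when they do so, both for a nonparametric class of mixed Poisson participation and for participation with a known bound.

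The results have limits. Theorem 1 shows that they depend on the tail restriction, and Assumption P excludes heavier tails such as the negative binomial. They also concern population distributions. Every structure can be approximated by one with bounded $N$, where identification under Assumption P fails, so estimation may be difficult. Rates of convergence, asymmetric bidders, and unobserved heterogeneity in values are not treated here.

\newpage
\section*{Appendix}

\subsection*{Proof of Lemma 1}

Given $n\ge1$ active bidders, their values are independent draws from $U$. For $t\ge R$, we have $T\le t$ exactly when at most one of these values exceeds $t$. This has probability $\phi_n(U(t))$, where
\[
\phi_n(u)=u^n+n(1-u)u^{n-1}.
\]
Here $\phi_1=1$, while for $n\ge2$ we have $\phi_n(0)=0$, $\phi_n(1)=1$ and $\phi_n'(u)=n(n-1)(1-u)u^{n-2}$. Setting $\Psi_z=\sum_np_z(n)\phi_n$ proves the first part.

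For the converse, \eqref{eq:psi} forces the stated values of $p(n)$. With these values, $\sum_np(n)\phi_n$ and $\Psi$ agree at zero and have the same derivative on $[0,1)$, so they are equal. Letting $u\uparrow1$ gives $\sum_np(n)=1$ by monotone convergence. \hfill$\blacksquare$

\subsection*{Proof of Theorem 1}

Let $s(u)=\sum_{j=1}^ds_ju^j$ with $s_j\ge0$, $s_d>0$ and $s(1)=1$. Then $s$ is an increasing homeomorphism of $[0,1]$, and
\[
\frac{(\Psi_z\circ s)'(u)}{1-u}=\frac{1-s(u)}{1-u}\,s'(u)\,G_z''(s(u)).
\]
Since $(1-s(u))/(1-u)=\sum_js_j(1+u+\dots+u^{j-1})$, the right side is a power series with nonnegative coefficients on $[0,1)$. By Lemma 1, $\Psi_z\circ s$ is the price function of a distribution $\tilde p_z$. Together with $\tilde U=s^{-1}\circ U$, it generates $H_z$ for every $z$.

If $p_z$ has largest value $n_z$, then $\tilde p_z$ has largest value $dn_z$. If $G_z$ is entire, which means that all exponential moments exist, so is $\tilde G_z$. The choices $s(u)=(1-\varepsilon)u+\varepsilon u^2$, $\varepsilon\in[0,1]$, give distinct $\tilde U$. \hfill$\blacksquare$

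\subsection*{Auxiliary Results}

For an entire function $f$, write
\[
\|f\|_r=\max_{|u|=r}|f(u)|,\qquad \tau(f)=\limsup_{r\to\infty}r^{-1}\log\|f\|_r.
\]
The function has order zero if $\log\|f\|_r=O(r^\delta)$ for every $\delta>0$. It is transcendental if it is not a polynomial, and then $\log\|f\|_r/\log r\to\infty$. I call $f$ real if its Taylor coefficients at zero are real. Besides the uniformization theorem and the normalization of algebraic curves, I use five classical facts.

\begin{itemize}
\item[(F1)] \citep{polya1926} There is $c\in(0,1)$ such that $\|\Phi\circ q\|_r\ge\|\Phi\|_{c\|q\|_{r/2}}$ for all $r>0$ and all entire $\Phi,q$ with $q(0)=0$.

\item[(F2)] \citep{barry1963} If $\Phi$ is nonconstant and entire of order zero, the set
\[
E=\Big\{\rho\ge1:\min_{|w|=\rho}|\Phi(w)|>\|\Phi\|_\rho^{1/2}\Big\}
\]
satisfies $(\log r)^{-1}\int_{E\cap[1,r]}d\rho/\rho\to1$ as $r\to\infty$. This is the order-zero case of Barry's $\cos\pi\rho$ theorem.

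\item[(F3)] \citep[Section 6.2]{boas1954} An entire function with $\tau(f)=0$ that grows at most polynomially on a line is a polynomial.

\item[(F4)] If $f$ is entire and $|f(u)|\le C(1+|u|)^{-1}e^{b(\re u)_+}$ with $b\ge0$, then $f(u)=\int_0^bh(x)e^{xu}dx$ for some $h\in L^2[0,b]$. This is the Paley--Wiener theorem \citep[Theorem 19.3]{rudin1987}, applied to $e^{-bu/2}f(u)$ along the imaginary axis.

\item[(F5)] \citep[Chapter I]{weyl1955} Consider injective holomorphic germs $\gamma:(\C,0)\to\C^2$ with nonconstant coordinates, up to biholomorphic changes of parameter. With the charts $t\mapsto[\gamma(t+\cdot)]$, their classes form a Hausdorff one-dimensional complex manifold $\mathcal X$, on which $\mathrm{ev}([\gamma])=\gamma(0)$ is holomorphic. This is the finite part of the space of Weierstrass's analytic configurations.
\end{itemize}

For $b\ge0$, let $\cE(b)$ be the vector space of entire functions satisfying
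\[
|f(u)|\le C(1+|u|)^\kappa e^{b(\re u)_+}\qquad\text{for some }C,\kappa\ge0.
\]
It contains the polynomials, and $\cE(b)\cE(b')\subset\cE(b+b')$. It is closed under differentiation, by Cauchy's estimate on unit discs, and under integration along segments from zero. It is closed under division by $1-u$ whenever the quotient is entire. If $q$ is entire and $\Phi\circ q\in\cE(b)$ for a polynomial $\Phi$ of degree $k\ge1$, then $q\in\cE(b/k)$, because $|q|^k\le C(1+|\Phi\circ q|)$.

\begin{lemma}
Suppose Assumption P holds, and let $\ell_z=(1-\alpha^*)\bar\lambda_z$. There is $J_0\ge2$ such that, for all $J\ge J_0$ and $z=0,1$,
\begin{equation}\label{eq:rep}
G_z(u)=\sum_{n<J}p_z(n)u^n+u^J\int_0^{\ell_z}g_{zJ}(x)e^{xu}dx,
\end{equation}
where $g_{zJ}$ is bounded, nonincreasing and positive on $[0,\ell_z)$. Moreover, $\Psi_z\in\cE(\ell_z)$ and $\tau(\Psi_z)=\ell_z$. If $\ell_z=0$, then $\Psi_z$ is a polynomial. If $\ell_z>0$, then $p_z(n)>0$ for all $n\ge J_0$.

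Conversely, every probability generating function of the form
\[
\sum_{n<J}c_nu^n+u^J\int_0^\ell g(x)e^{xu}dx,\qquad c_n\ge0,\quad g\ge0,
\]
belongs to a distribution that satisfies Assumption P.
\end{lemma}

\noindent\textit{Proof.} The number of active bidders is $M'$ plus a Poisson variable with mean $\Lambda'=(1-\alpha^*)\Lambda$, where $M'\le M$ counts the active regulars. Hence $G_z$ differs by a constant from $\sigma_z^{-1}\EE[u^{M'}e^{\Lambda'(u-1)}\mid Z=z]$. Let $J_0$ exceed the largest value of $M$ by two. Apply Taylor's formula
\begin{equation}\label{eq:taylor}
e^{\lambda u}=\sum_{j<k}\frac{(\lambda u)^j}{j!}+u^k\int_0^\lambda\frac{(\lambda-x)^{k-1}}{(k-1)!}e^{xu}dx
\end{equation}
with $\lambda=\Lambda'$ and $k=J-M'$. This gives \eqref{eq:rep} with
\[
g_{zJ}(x)=\sigma_z^{-1}\,\EE\left[e^{-\Lambda'}\frac{(\Lambda'-x)_+^{J-M'-1}}{(J-M'-1)!}\,\Big|\,Z=z\right],
\]
which has the stated properties. The polynomial part is as written because the integral term vanishes to order at least $J$ at zero.

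Equation \eqref{eq:rep} with $J=J_0$ shows that $G_z$ and $\Psi_z$ lie in $\cE(\ell_z)$ and are polynomials if $\ell_z=0$. If $\ell_z>0$, it shows that $p_z(n)>0$ for $n\ge J_0$. In that case, for each $b\in(0,\ell_z)$ there is $c>0$ with $G_z''(u)\ge ce^{bu}$ for real $u\ge1$. Since $\Psi_z(u)=1-\int_1^u(x-1)G_z''(x)dx$, we get $\tau(\Psi_z)\ge b$. Thus $\tau(\Psi_z)=\ell_z$.

For the converse, give $(M,\Lambda)$ mass $c_n$ at $(n,0)$ and density $g(x)e^x$ on $\{J\}\times[0,\ell]$. \hfill$\blacksquare$

\begin{lemma}
Suppose two structures satisfy Assumption P and generate the same $(H_0,H_1)$. Mark the second by tildes. There are nonconstant entire functions $\Phi_0,\Phi_1,q,\tilde q$ with
\[
\Psi_z=\Phi_z\circ q,\qquad\tilde\Psi_z=\Phi_z\circ\tilde q,\qquad z=0,1,
\]
and with the property that $\theta=\tilde\theta$ if $q$ and $\tilde q$ are both affine.
\end{lemma}

\noindent\textit{Proof.} Write $\Psi=(\Psi_0,\Psi_1)$. Both $\Psi_0$ and $\tilde\Psi_0$ map $[0,1]$ increasingly onto $[H_0(R),1]$, with positive derivative on $(0,1)$. So $m=\tilde\Psi_0^{-1}\circ\Psi_0$ is an increasing homeomorphism of $[0,1]$, and it is analytic with positive derivative on $(0,1)$. Equality of $H_0$ gives $\tilde U=m\circ U$. Since $U$ takes every value in $[0,1)$, equality of $H_1$ then gives $\Psi=\tilde\Psi\circ m$ on $[0,1]$. This identity extends to a complex neighborhood of $u_0=1/2$ on which $m$ is biholomorphic.

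The entire map $\Psi$ lifts to a holomorphic map $Q:\C\to\mathcal X$ with $\mathrm{ev}\circ Q=\Psi$. To see this near a point $a$, choose a coordinate $t$ with $\Psi_0=\Psi_0(a)+t^k$. Let $d$ be the order of the group of $k$th roots of unity $\zeta$ for which $\Psi_1$ is invariant under $t\mapsto\zeta t$. Then $\Psi=\gamma(t^d)$. The germ $\gamma$ is injective, because for the other $k$th roots of unity the zero of $\Psi_1(\zeta t)-\Psi_1(t)$ at $t=0$ is isolated. Set $Q=[\gamma(t^d+\cdot)]$. These local definitions are compatible, since each equals $[\Psi(u+\cdot)]$ at the points $u$ where $\Psi_0'(u)\ne0$. Define $\tilde Q$ in the same way. Then $Q=\tilde Q\circ m$ near $u_0$.

Hence $Q$ and $\tilde Q$ map into the same connected component $X$ of $\mathcal X$. The Riemann surface $X$ is not compact, because $\mathrm{ev}$ is nonconstant and holomorphic. Its universal cover is not the disc, because a lift of $Q$ would then be a bounded nonconstant entire function. By uniformization, there is a covering $\pi:\C\to X$. Lift $Q$ and $\tilde Q$ to entire functions $q$ and $\tilde q$ with $q(u_0)=\tilde q(m(u_0))$, and put $(\Phi_0,\Phi_1)=\mathrm{ev}\circ\pi$. This gives the factorizations, and $q=\tilde q\circ m$ near $u_0$.

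If $q$ and $\tilde q$ are affine, then $m$ is affine near $u_0$, and hence on $[0,1]$ by analyticity. It fixes $0$ and $1$, so it is the identity. Therefore $\tilde U=U$ and $\tilde\Psi=\Psi$, and Lemma 1 gives $\tilde p_z=p_z$. \hfill$\blacksquare$

\begin{lemma}
Suppose $f=\Phi\circ q\in\cE(b)$, where $\Phi$ is transcendental entire and $q$ is nonconstant entire. Then $q$ is affine.
\end{lemma}

\noindent\textit{Proof.} After translating the argument of $\Phi$, assume $q(0)=0$. By (F1), there is $C_1$ such that for large $r$,
\begin{equation}\label{eq:polya}
\log\|\Phi\|_{c\|q\|_{r/2}}\le C_1r.
\end{equation}
Since $\log\|\Phi\|_\rho/\log\rho\to\infty$, it follows that $\log\|q\|_r=o(r)$. Thus $\tau(q)=0$.

Suppose $q$ is transcendental. For every $A>0$, we have $c\|q\|_{r/2}\ge r^A$ for large $r$. Then \eqref{eq:polya} gives $\log\|\Phi\|_\rho\le C_1\rho^{1/A}$ for large $\rho$, so $\Phi$ has order zero. By (F2), the interval $[Y,Y^2]$ contains some $\rho\in E$ for every large $Y$, since otherwise the ratio in (F2) would be at most $1/2$ at $r=Y^2$. Let $C$ and $\kappa$ be the constants in the bound on $f$. For large $Y$,
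\[
\min_{|w|=\rho}|\Phi(w)|>\|\Phi\|_\rho^{1/2}\ge\rho^{\kappa+1}>C(1+Y)^\kappa\ge\max_{-Y\le y\le Y}|f(iy)|.
\]
So the path $y\mapsto q(iy)$, $-Y\le y\le Y$, never meets the circle $|w|=\rho$. It passes through zero, and therefore $|q(\pm iY)|<\rho\le Y^2$. By (F3), $q$ is a polynomial, which is a contradiction.

Thus $q$ is a polynomial. Suppose its degree $d$ is at least two. The $d$ roots of $q(u)=w$ have modulus $O(1+|w|^{1/d})$, and their sum does not depend on $w$. One of them therefore lies in a fixed half-plane $\re u\le A$, on which $f$ grows at most polynomially. Evaluating $\Phi(w)=f(u)$ at that root shows that $\Phi$ grows at most polynomially. Then $\Phi$ is a polynomial, which is again a contradiction. \hfill$\blacksquare$

\begin{lemma}
Suppose Assumption P holds and $H_0,H_1$ are algebraically related. Then $\Psi_z=\Phi_z\circ q$ for nonconstant real polynomials $\Phi_0,\Phi_1$ and a real entire function $q$ with $q(0)=0$ and $q(1)=1$. The map $\Phi=(\Phi_0,\Phi_1)$ is injective outside a finite subset of $\C$.
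\end{lemma}

\noindent\textit{Proof.} The relation $W(\Psi_0,\Psi_1)=0$ holds on $[0,1)$, and hence on $\C$. The ring of entire functions has no zero divisors, so we may take $W$ irreducible. Let $\nu:Y\to\{W=0\}$ be the normalization. Here $Y$ is a compact Riemann surface with a finite nonempty set removed, and $\nu$ is proper, meromorphic at the removed points, and injective outside a finite set.

The map $\nu^{-1}\circ\Psi$ is holomorphic off a discrete set. By properness and removable singularities, it extends to a nonconstant holomorphic map $\C\to Y$. So $Y$ is not covered by the disc, and it must be $\C$ or $\C\setminus\{0\}$. In the first case $\nu$ is a polynomial map, and we take $\Phi=\nu$ and let $q$ be the lift.

In the second case, the coordinates of $\nu$ are Laurent polynomials and the lift is $e^h$ with $h$ entire. Lemma 4, applied to $\Psi_0=(\nu_0\circ\exp)\circ h$, shows that $h(u)=au+a_0$ with $a\ne0$. If a positive power occurs in $\nu_z$, then $\Psi_z$ grows exponentially along every ray on which $\re(au)>0$. Since $\Psi_z$ grows at most polynomially on $\re u\le0$, the number $a$ must be real and positive. Likewise, a negative power forces $a$ to be real and negative. Only one sign can therefore occur in $\nu$. After inverting the coordinate if necessary, $\nu$ is again a polynomial map, and we take $\Phi=\nu$ and $q=e^{\pm h}$.

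Since $\Psi_0(0)\ne\Psi_0(1)$, an affine change of coordinate gives $q(0)=0$ and $q(1)=1$. Let bars denote conjugation of Taylor coefficients. As $\Psi$ is real, $\bar\Phi\circ\bar q=\Psi=\Phi\circ q$. Thus $\Phi$ and $\bar\Phi$ are birational parametrizations of the same curve, and $\bar\Phi=\Phi\circ A$ for a M\"obius map $A$. Both parametrizations are polynomial, so $A$ is affine. Injectivity of $\Phi$ outside a finite set gives $q=A\circ\bar q$. Then $A$ fixes $0$ and $1$, so it is the identity. Hence $q$ and $\Phi$ are real. \hfill$\blacksquare$

\subsection*{Proof of Theorem 2}

First suppose $H_0$ and $H_1$ are not algebraically related. Take any observationally equivalent structure that satisfies Assumption P, and apply Lemma 3. Any two polynomials in one variable satisfy a polynomial equation, so at least one $\Phi_z$ is transcendental. For this $z$, Lemmas 2 and 4 apply to both $\Psi_z=\Phi_z\circ q$ and $\tilde\Psi_z=\Phi_z\circ\tilde q$. Thus $q$ and $\tilde q$ are affine, and $\theta=\tilde\theta$.

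Now suppose they are related, and write $\Psi_z=\Phi_z\circ q$ as in Lemma 5. If $q$ is a polynomial, then $p_0$ and $p_1$ have bounded support. Splitting gives a continuum of equivalent structures with bounded $N$, and these satisfy Assumption P.

It remains to treat transcendental $q$. Both $\Psi_z$ are then transcendental, so both $\ell_z$ are positive. Let $k_z=\deg\Phi_z$, so that $q\in\cE(\ell_z/k_z)$. With $J_0$ from Lemma 2, define
\[
\eta(u)=u^{J_0}(1-u)^2,\qquad q_\varepsilon=q+\varepsilon\eta,\qquad\Psi_z^\varepsilon=\Phi_z\circ q_\varepsilon.
\]
I show that $\Psi_z^\varepsilon$ is an admissible price function for all small real $\varepsilon$. Expanding the polynomial $\Phi_z$ gives
\[
\Psi_z^\varepsilon=\Psi_z+\sum_{j=1}^{k_z}\varepsilon^j\Delta_{zj},\qquad\Delta_{zj}=\frac{\eta^j}{j!}\,\Phi_z^{(j)}\circ q.
\]
Each $\Delta_{zj}$ is real and belongs to $\cE(b_z)$, where
\[
b_z=(1-1/k_z)\ell_z<\ell_z.
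\]
It vanishes to order at least $J_0$ at $0$ and at least two at $1$. Define $D_{zj}$ by
\[
D_{zj}''(u)=\frac{\Delta_{zj}'(u)}{1-u},\qquad D_{zj}(0)=D_{zj}'(0)=0.
\]
Then $D_{zj}$ is real, belongs to $\cE(b_z)$, and vanishes to order at least $J_0+1$ at $0$. Put $G_z^\varepsilon=G_z+\sum_j\varepsilon^jD_{zj}$. We have
\[
G_z^\varepsilon(u)+(1-u)(G_z^\varepsilon)'(u)=\Psi_z^\varepsilon(u),
\]
because the two sides agree at zero and have the same derivative. In particular, $G_z^\varepsilon(1)=1$. Also $G_z^\varepsilon(0)=0$.

Let $d_{zjn}$ be the Taylor coefficients of $D_{zj}$. For a sufficiently large $J>J_0$, each of the finitely many functions
\[
u^{-(J-1)}\Big[D_{zj}(u)-\sum_{n<J-1}d_{zjn}u^n\Big]
\]
satisfies the bound in (F4) with $b=b_z$. It therefore equals $\int_0^{b_z}h_{zj}(x)e^{xu}dx$ with $h_{zj}\in L^2$, and $h_{zj}$ is real by uniqueness of the transform. Applying \eqref{eq:taylor} with $k=1$ gives
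\[
D_{zj}(u)=\sum_{J_0<n<J}d_{zjn}u^n+u^J\int_0^{b_z}\hat h_{zj}(x)e^{xu}dx,\qquad\hat h_{zj}(x)=\int_x^{b_z}h_{zj}(y)dy,
\]
where $\hat h_{zj}$ is bounded.

Now add these expressions to \eqref{eq:rep}. The coefficients of $u^n$ with $n\le J_0$ are unchanged. Those with $J_0<n<J$ remain positive for small $\varepsilon$, because $p_z(n)>0$. The density $g_{zJ}$ changes only on $[0,b_z]$, where it is at least $g_{zJ}(b_z)>0$, so it remains nonnegative for small $\varepsilon$. By Lemma 2, $G_z^\varepsilon$ generates a distribution $p_z^\varepsilon$ that satisfies Assumption P. Assumption V(iv) holds because $p_z^\varepsilon(1)=p_z(1)<1$.

Finally, $\Psi_0^\varepsilon$ is strictly increasing on $[0,1]$, so $q_\varepsilon$ is injective there. It is real and fixes $0$ and $1$, so it is an increasing homeomorphism of $[0,1]$. Define
\begin{equation}\label{eq:Ueps}
U_\varepsilon=q_\varepsilon^{-1}\circ q\circ U.
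\end{equation}
This is a continuous distribution function with $U_\varepsilon(R)=0$, and $\Psi_z^\varepsilon\circ U_\varepsilon=\Psi_z\circ U=H_z$ for both $z$. Since $\eta>0$ on $(0,1)$, different values of $\varepsilon$ give different $U_\varepsilon$. \hfill$\blacksquare$

\subsection*{Proof of Theorem 3}

By Theorem 2, identification fails exactly when $\Psi_0$ and $\Psi_1$ satisfy a nonzero polynomial equation.

\textit{Part (i).} If they do, Lemma 5 gives $\Psi_z=\Phi_z\circ q$, and Lemma 2 gives
\[
(1-\alpha^*)\bar\lambda_z=\tau(\Psi_z)=(\deg\Phi_z)\,\tau(q).
\]
So $\bar\lambda_0$ and $\bar\lambda_1$ are both zero, or both positive with a rational ratio.

\textit{Part (ii).} Here $G_z$ and $\Psi_z$ are exponential polynomials, that is, finite sums of terms $P(u)e^{\lambda u}$ with nonzero polynomials $P$ and distinct $\lambda\ge0$. This representation is unique. Call the term with the largest exponent the leading term, and note that leading terms multiply.

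Label the shifter so that $\lambda=\ell_0\ge\ell_1$. Then $\lambda>0$. The leading term of $G_0$ is $g(u)=A(u)e^{\lambda u}$, where $A$ has nonnegative coefficients. The leading term of $\Psi_0$ is
\[
P(u)e^{\lambda u}=g(u)+(1-u)g'(u).
\]
This function is positive at $u=1$. On $(1,\infty)$, its derivative $(1-u)g''(u)$ is negative and tends to $-\infty$. Hence $P$ has a simple zero.

I claim the following. \emph{If a nonconstant exponential polynomial $f$ has leading term $Q(u)e^{\mu u}$ with $\mu\le\lambda$, and $W(\Psi_0,f)=0$ for some nonzero polynomial $W$, then $\mu=\lambda$ and $Q$ is a constant multiple of $P$.}

Write $W(x,y)=\sum w_{ij}x^iy^j$, and let $I$ be its degree in $x$. If $\mu=0$, then $f$ is a nonconstant polynomial and $W(\Psi_0,f)$ has the nonzero leading term $(\sum_jw_{Ij}f^j)P^Ie^{I\lambda u}$. This is impossible, so $\mu>0$. Among the pairs with $w_{ij}\ne0$, let $S$ be the set of those that maximize $i\lambda+j\mu$. Then
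\[
\sum_{(i,j)\in S}w_{ij}P^iQ^j=0,
\]
so $S$ has at least two elements. Thus $\mu/\lambda=a/b$ with coprime integers $1\le a\le b$, and the elements of $S$ differ by integer multiples of $(-a,b)$. The last display is then a nontrivial polynomial equation for $Q^b/P^a$, which must be constant. Comparing orders at the simple zero of $P$ shows that $b$ divides $a$. Hence $a=b=1$, which proves the claim.

Suppose now that $\Psi_0$ and $\Psi_1$ satisfy a polynomial equation. By the claim, $\Psi_1$ has leading term $cP(u)e^{\lambda u}$ for some $c$. The function $\Psi_1-c\Psi_0$ also satisfies a polynomial equation with $\Psi_0$, and all its exponents are below $\lambda$. By the claim, it is constant. Evaluating at $u=1$ gives $1-\Psi_1=c(1-\Psi_0)$, contrary to relevance.

\textit{Part (iii).} Let $\sigma^P,\Psi^P$ and $\sigma^{P'},\Psi^{P'}$ be the sale probabilities and price functions under $P$ and $P'$. Under the mixture, $1-\Psi_1$ is a positive multiple of
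\[
(1-w)\sigma^P(1-\Psi^P)+w\sigma^{P'}(1-\Psi^{P'}).
\]
The entire functions that are algebraic over the field $\C(\Psi_0)$ form a vector space containing the constants. If the displayed function lies in this space for two values of $w$, it does so for all $w$. This proves the first statement. For the second, choose the mean of $P'$ to exceed the upper end of the intensity under $P$, and to be an irrational multiple of $\bar\lambda_0$ if $\bar\lambda_0>0$. Part (i) then applies for every $w>0$. \hfill$\blacksquare$

\subsection*{Proof of Theorem 4}

Let $\Gamma_z$ be the generating function of $N$ given $Z=z$, which is entire. Each potential bidder is active independently with probability $1-\alpha^*$, so
\begin{equation}\label{eq:thin}
\Gamma_z(\alpha^*+(1-\alpha^*)u)=1-\sigma_z+\sigma_zG_z(u).
\end{equation}
Both $\Gamma_z$ and $\Gamma_z'$ are positive on $(0,\infty)$. In case (i), $\Gamma_z'(0)=0$, and in case (ii), $\Gamma_z(0)=0$. By \eqref{eq:thin} and its derivative, in either case $u^*$ solves $\alpha^*+(1-\alpha^*)u^*=0$. This gives $\alpha^*$, and then $F=\alpha^*+(1-\alpha^*)U$ on $[R,\infty)$. For each value of the shifter, \eqref{eq:thin} now determines $\Gamma_z'$ up to a positive factor. It therefore determines the distribution of $N$ given $N\ge1$. \hfill$\blacksquare$

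\subsection*{Proof of Theorem 5}

For sufficiency, take an observationally equivalent structure that satisfies Assumption B, and apply Lemma 3. A composition of nonconstant entire functions is a polynomial only if both are polynomials. So $\Phi_0,\Phi_1,q,\tilde q$ are polynomials. Since $(\Psi_0,\Psi_1)$ is not decomposable, $q$ is affine and $\deg\Phi_z=n_z$. The largest number of bidders in the second structure is then $n^*\deg\tilde q\le\bar N<2n^*$. Hence $\tilde q$ is affine, and $\theta=\tilde\theta$.

For necessity, first suppose $\bar N\ge2n^*$. Splitting by a quadratic then gives a different $U$ without violating Assumption B.

Next suppose $(\Psi_0,\Psi_1)$ is decomposable. Two polynomials are always algebraically related, so we may write $\Psi_z=\Phi_z\circ q$ as in Lemma 5. A decomposable map is not injective outside any finite set. Therefore the polynomial $q$ has degree $d\ge2$. By \eqref{eq:psi}, $\Phi_z'(1)q'(1)=0$. There are three cases.

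\textit{Case 1: $q'(1)\ne0$.} Then $\Phi_z'(1)=0$ for both $z$. Let $\eta(u)=u(1-u)$.

\textit{Case 2: $q'(1)=0$ and $d\ge3$.} Let $\eta(u)=u(1-u)^2$.

\textit{Case 3: $q'(1)=0$ and $d=2$.} Then $q(u)=1-(1-u)^2$, so $\Psi_z$ and $G_z''$ are even functions of $1-u$. It follows that
\[
\sum_nn(n-1)(n-2)p_z(n)=G_z'''(1)=0.
\]
Thus $n_z=2$ and $1-\Psi_z=p_z(2)(1-u)^2$ for both $z$, contrary to relevance.

In Cases 1 and 2, put $q_\varepsilon=q+\varepsilon\eta$ and $\Psi_z^\varepsilon=\Phi_z\circ q_\varepsilon$. This real polynomial has degree at most $n_z$, agrees with $\Psi_z$ at $0$ and $1$, and has zero derivative at $1$. The coefficients of $1,u,\dots,u^{n_z-2}$ in $(\Psi_z^\varepsilon)'(u)/(1-u)$ are continuous in $\varepsilon$ and positive at $\varepsilon=0$. By Lemma 1, for small $\varepsilon$, $\Psi_z^\varepsilon$ is the price function of a distribution with largest value $n_z$. Defining $U_\varepsilon$ as in \eqref{eq:Ueps} gives a continuum of observationally equivalent structures. \hfill$\blacksquare$

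\subsection*{Proof of Theorem 6}

Since $\bar N=n^*<2n^*$, Theorem 5 gives identification unless $(\Psi_0,\Psi_1)$ is decomposable. In the decomposable case, write $\Psi_z=\Phi_z\circ q$ as in the preceding proof. The degree $d\ge2$ of $q$ divides both $n_0$ and $n_1$, and hence divides $\bar N$. This proves the statement on coprime $n_0,n_1$.

I next prove (ii). Suppose the shifter is relevant and the pair is decomposable. If $d=\bar N$, both $\Phi_z$ are affine with $\Phi_z(1)=1$. Then both $1-\Psi_z$ are multiples of $1-q$, contrary to relevance. This settles prime $\bar N$. For $\bar N=4$, only $d=2$ remains. If $q'(1)=0$, Case 3 above contradicts relevance. If $q'(1)\ne0$, each $\Phi_z$ has degree at most two with $\Phi_z(1)=1$ and $\Phi_z'(1)=0$. Then both $1-\Psi_z$ are multiples of $(1-q)^2$, which again contradicts relevance.

Every other $\bar N\ge3$ can be written as $ab$ with $a\ge3$ and $b\ge2$. Start from a structure with a nonbinding reserve, $N=2$ when $Z=0$, and $N=a$ when $Z=1$. Its shifter is relevant because the price functions have different degrees. Split it once by $u^b$ and once by $(u+u^b)/2$. The two resulting structures have the same prices and both have $n^*=\bar N$, but their value distributions differ. This proves (ii).

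It remains to prove the almost-everywhere statement in (i). The pairs $(p_0,p_1)$ form a convex set of dimension $2\bar N-2$, on which the map to $(\Psi_0,\Psi_1)$ is linear and injective. For each divisor $d\ge2$ of $\bar N$, the normalized real polynomial $q$ has $d-1$ free coefficients, and each $\Phi_z$ has at most $\bar N/d$. Moreover,
\[
d-1+2\bar N/d\le\bar N+1\qquad\text{for }2\le d\le\bar N,
\]
since the left side is convex in $d$ and equals $\bar N+1$ at both endpoints. If $\bar N\ge4$, then $\bar N+1<2\bar N-2$. The decomposable pairs thus lie in finitely many polynomial images of spaces of lower dimension, and form a null set. If $\bar N=3$, part (ii) shows that identification can fail only when the shifter is not relevant. This means $p_0(2)p_1(3)=p_0(3)p_1(2)$, which also defines a null set. \hfill$\blacksquare$

\end{document}
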